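# All sensitivity laws of equilibrium costs and of the PoA in non-atomic congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analysis has produced many separate facts about how equilibrium costs and the price of anarchy (PoA) of a traffic network react to changes of demands and costs. We determine which reactions are possible at all. The equilibrium costs of the $K$ origin-destination pairs form the gradient of the Beckmann value function. We prove that a continuous function of the $K$ demands is a limit of such value functions if and only if it is non-negative, convex, zero at the origin, and balanced in the sense of Bondareva and Shapley. The characterization extends to simultaneous changes of demands and tolls. For finitely many observations it becomes a linear program of polynomial size, which also gives the worst PoA compatible with the observations. The PoA itself obeys no law beyond being at least 1: every continuous function with this property on a compact set of positive demand vectors is a uniform limit of PoA functions. For BPR costs and proportional demands, in contrast, the possible PoA curves are generated by one scalar differential inclusion. All constructions yield acyclic networks in which every path may be used.

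## 1 Introduction

The price of anarchy [KP99] compares the total cost of selfish routing with the optimal total cost. Its worst case is well understood [RT02, Ro03]. Demands and tolls vary, however, and a planner needs to know how the costs and the PoA move with them.

This question has a long history. Hall [Ha78] showed that the cost of an origin-destination (O/D) pair does not fall when its own demand grows. Fisk [Fi79] showed that the total cost may fall. Englert et al. [EFO10] and Takalloo and Kwon [TK20] bounded the effect of scaling all demands by one factor when the costs are polynomials. Wu and Möhring [WM23] allowed general costs and simultaneous changes of all demands and cost functions. They proved that the PoA is continuous, and pointwise Hölder continuous for Lipschitz costs. Cominetti et al. [CDS24a, CDS24b] and Wang et al. [WSW26] then described where the PoA is differentiable in the demands.

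Each of these results gives a property that the response of a network must have, or an example of a property that may fail. None of them tells us whether the list of properties is complete. We therefore ask which functions occur as the equilibrium costs, or as the PoA, of some network. An answer identifies every sensitivity law that holds regardless of the topology.

### 1.1 Our contribution

Let $\Phi(d)$ be the minimum of the Beckmann potential at the demand vector $d$. Its gradient $L(d)$ is the vector of equilibrium costs of the O/D pairs. For a set $S$ of O/D pairs, let $d_S$ arise from $d$ by setting the demands outside $S$ to zero. Call $\Phi$ *balanced* if

$$\sum_S\theta_S\,\Phi(d_S)\le\Phi(d)\quad\text{for all }d\text{ and all }\theta\ge0\text{ with }\sum_{S\ni k}\theta_S=1\text{ for every }k. \tag{1.1}$$

**The laws of equilibrium costs.** Our main result says that the limits of value functions are exactly the non-negative, convex, balanced functions with $\Phi(0)=0$ (Theorem 4). Convexity is classical. Thus exactly one further family of inequalities holds, and there is nothing else to find. Moreover, the elementary bound $\mathrm{PoA}\le\langle d,\nabla\Phi\rangle/\Phi$ is approached for every such differentiable $\Phi>0$, at all demand vectors simultaneously. Theorem 3 gives the characterization when tolls vary as well.

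**A finite test.** Whether finitely many observed demands, tolls and O/D costs are compatible with some network is decided by a linear program (Theorem 2). The same program gives the sharp bound on the PoA that follows from the observations.

For two observations the test has a closed form. It yields the exact extent of Fisk's paradox. If every demand grows by a factor of at least $\kappa$, not necessarily synchronously, then the total cost is multiplied by at least $\kappa-1/\kappa$, and this is tight (Corollary 2). So the total cost can fall precisely when $\kappa$ is below the golden ratio.

**The PoA.** With arbitrary convex costs, every continuous function with values in $[1,\infty)$ is a limit of PoA functions (Theorem 5). With BPR costs and proportional demands, the possible PoA curves form an explicit compact family (Theorem 6).

All of these results use a simulation theorem (Theorem 1). Every congestion game with $K$ populations is approximated, at all demands at once, by acyclic networks with $K$ O/D pairs and no restrictions on the paths.

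Our characterizations describe closures, and the approximating networks are large. They do not address the Hölder exponent at a fixed game, which is the first open question of [WM23].

### 1.2 Related work

#### 1.2.1 Sensitivity of equilibria

The potential is due to Beckmann et al. [BMW56]. Monotonicity of the map from demands to costs goes back to [Ha78, DN84], and directional derivatives are studied in [Pa04]. The identity $\nabla\Phi=L$ is proved in [CDS24a] for one O/D pair and in [WSW26] for several. We know of no earlier converse for several O/D pairs.

#### 1.2.2 The PoA as a function of the demand

Computed PoA curves oscillate at intermediate demands [YGJ08, OCW16]. Their limits in light and heavy traffic are treated in [CCMS20, WMCX21]. For one O/D pair and affine costs, the PoA has no strict local maximum between breakpoints [CDS24a], and this fails for quartic costs [DA26]. The scaling relation between optima and equilibria that we use in Section 5 appears in [OCW16] for BPR costs and in [CDS24a] for affine costs.

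#### 1.2.3 Realization theorems

Our question is modeled on the Sonnenschein–Mantel–Debreu theorem for excess demand [De74] and on Afriat's test for finite data [Af67]. Balancedness comes from [Bo63, Sh67]. Totally balanced set functions are the market games [SS69] and the flow games [KZ82]. Our supports are the mirror image of those of Sharkey and Telser [ST78]. The set-function theorems concern a single resource endowment, whereas one network must here reproduce a function of $K$ real variables.

Congestion games can be written as routing games with restricted path sets [CDS24c]. Linear programs reduce to two-commodity flows with fixed demands [It78]. Theorem 1 needs neither restricted paths nor auxiliary demands. Its averaging over translates is a standard device of homogenization.

### 1.3 Outline of the paper

Section 2 introduces the model, and Section 3 proves the simulation theorem. Section 4 contains the characterizations for arbitrary costs. Section 5 treats polynomial costs, and Section 6 concludes.

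## 2 Model and preliminaries

### 2.1 The model

A *game* has populations $k=1,\dots,K$, a finite set $A$ of resources, and disjoint finite non-empty strategy sets $\mathcal S_k$. A strategy $s$ has a weight vector $y_s\in\mathbb R_+^A$. Ordinary congestion games have weights in $\{0,1\}$.

A game is a *network game* if $A$ is the arc set of an acyclic directed multigraph and $\mathcal S_k$ consists of all paths from an origin $o_k$ to a destination $\bar o_k$. We prove necessary conditions for all games and realize them by network games. The results therefore hold for every class in between.

Each resource has a continuous non-decreasing cost function $\tau_a:\mathbb R_+\to\mathbb R_+$ and a toll vector $\eta_a\in\mathbb R_+^m$. Under the toll levels $t\in\mathbb R_+^m$, its cost at load $x$ is $\tau_a(x)+\langle\eta_a,t\rangle$. As in [WM23], tolls count as costs. The case $m=0$ is that of fixed cost functions.

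A *state* is a point $(d,t)\in\Omega:=(0,\infty)^K\times(0,\infty)^m$. A flow $f\ge0$ satisfies $\sum_{s\in\mathcal S_k}f_s=d_k$ for each $k$ and has the load vector $x=\sum_sf_sy_s$. The set of load vectors is

$$X(d)=\sum_kd_kP_k,\qquad P_k=\operatorname{conv}\{y_s:s\in\mathcal S_k\}.$$

The cost of a strategy $s$ is the sum of the resource costs weighted by $y_s$. Inequalities between vectors and positive parts $(\cdot)_+$ are taken coordinatewise.

### 2.2 Equilibria, optimality and the price of anarchy

A flow is a *Wardrop equilibrium* if each population uses only its cheapest strategies. Their cost is the *user cost* $L_k(d,t)$, and the total equilibrium cost is $\tilde C=\langle d,L\rangle$. Let $C^*(d,t)$ be the least total cost of a flow. Where $C^*>0$, the PoA is $\rho=\tilde C/C^*$.

### 2.3 The value function

Put $T_a(x)=\int_0^x\tau_a$. The *value function* is

$$\Phi(d,t)=\min_{x\in X(d)}\sum_a\big(T_a(x_a)+\langle\eta_a,t\rangle x_a\big).$$

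The minimizers are the equilibrium loads [BMW56]. Both $\Phi$ and $C^*$ are non-decreasing in $(d,t)$. We recall the following known facts with their short proof.

**Lemma 1.** *The function $\Phi(\cdot,t)$ is convex. It is differentiable at every $d>0$ with gradient $L(d,t)$, and $\Phi\le C^*\le\tilde C$. If all functions $x\tau_a(x)$ are convex, then so is $C^*(\cdot,t)$.*

*Proof.* Absorb the tolls into $\tau$. Both convexity claims hold because $\{(d,x):x\in X(d)\}$ is convex.

Let $x=\sum_kd_ky^k$, with $y^k\in P_k$, be an equilibrium load. Every $x'\in X(d')$ satisfies $\langle\tau(x),x'\rangle\ge\langle L,d'\rangle$, with equality for $(d',x')=(d,x)$. Convexity of the $T_a$ then shows that $L$ is a subgradient of $\Phi$ at $d$. The differentiable function $d'\mapsto\sum_aT_a(\sum_kd'_ky^k_a)$ majorizes $\Phi$ and equals it at $d$. Hence $\Phi$ is differentiable at $d$.

Finally, $T_a(x)\le x\tau_a(x)$ gives $\Phi\le C^*$. ∎

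We use the following fact [Rc70, Theorems 10.8 and 25.7].

**(C)** If finite convex functions on an open convex set converge pointwise to a finite function, then they converge locally uniformly. If they and their limit are differentiable, then the gradients also converge locally uniformly.

## 3 Networks simulate all games

Users of a network can change paths wherever two paths meet. This obstructs a direct encoding of a game. We avoid the difficulty by letting the current vertex record how much of each resource a user has consumed in advance.

**Theorem 1.** *For every game there are network games $\Gamma_n$ with the same $K$ and $m$ that have the following properties.*

a) *Each arc cost function is zero or has the form $c\,\tau_a(c'x)$ with $c,c'>0$.*

b) *For every $t$, we have $\Phi_n\to\Phi$ and $L_n\to L$ locally uniformly in $d>0$.*

c) *If all functions $x\tau_a(x)$ are convex, then $C_n^*\to C^*$ in the same sense.*

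*Proof.* Put $N=n^2$ and $\hat y_s=\lceil ny_s\rceil$. Let $H=O(n)$ be the largest entry of the vectors $\hat y_s$, and take $n$ so large that $H<N$.

The inner vertices are the pairs $(v,z)\in\{0,\dots,N\}^A\times\{0,\dots,N\}^K$. We insert the following arcs whenever both ends exist:

- a *resource arc of type* $a$ from $(v,z)$ to $(v+e_a,z)$;
- for each $s\in\mathcal S_k$, a *strategy arc* from $(v,z)$ to $(v-\hat y_s,z+e_k)$;
- an arc from $o_k$ to $(v,z)$ if $z_k=0$, and an arc from $(v,z)$ to $\bar o_k$ if $z_k=N$.

The pair $(\sum_kz_k,\sum_av_a)$ increases lexicographically along inner arcs, so the network is acyclic.

There are $M=N(N+1)^{|A|+K-1}$ arcs of each type $a$. They receive the cost function $\frac1{nN}\tau_a\big(\frac{Mx}{nN}\big)$ and the toll vector $\frac{\eta_a}{nN}$. All other arcs are free. This gives a).

Fix $(d,t)$. Let $g_a(x)$ be $T_a(x)+\langle\eta_a,t\rangle x$ for b), and $x\tau_a(x)+\langle\eta_a,t\rangle x$ for c). In both cases $g_a$ is convex and non-decreasing. An arc of type $a$ with load $x$ contributes $\frac1Mg_a\big(\frac{Mx}{nN}\big)$ to the corresponding objective of the network. Let $V$ and $V_n$ be the minima in the game and in the network. By (C) and Lemma 1, it suffices to show $V_n\to V$.

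*Lower bound.* A path from $o_k$ to $\bar o_k$ contains exactly $N$ strategy arcs of population $k$, say for $s_1,\dots,s_N$. Strategy arcs of other populations cannot increase $v$. Since $v_a$ stays in $[0,N]$, the path contains at least $n\sum_ly_{s_l,a}-N$ arcs of type $a$. Note that $\frac1N\sum_ly_{s_l}\in P_k$.

Sum over the paths of an arbitrary flow, and let $Z_a$ be the total load on the arcs of type $a$. We obtain an $x\in X(d)$ with $Z_a/(nN)\ge x_a-\|d\|_1/n$ for all $a$. By Jensen's inequality, the objective of the flow is at least

$$\sum_ag_a\Big(\frac{Z_a}{nN}\Big)\ge\sum_ag_a\big((x_a-\|d\|_1/n)_+\big).$$

Since $X(d)$ is compact, $\liminf V_n\ge V$.

*Upper bound.* Let $f$ attain $V$, with load $x$. For each $s\in\mathcal S_k$, fix a monotone lattice path from $0$ to $\hat y_s$. For $v\in\{0,\dots,N-H\}^A$ and $z$ with $z_k=0$, form a path as follows. Enter at $(v,z)$. Climb from $v$ to $v+\hat y_s$ along the translated lattice path, and return to $v$ by the strategy arc of $s$. Do this $N$ times in total, and then leave to $\bar o_k$.

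Split $f_s$ equally among these $(N-H+1)^{|A|}(N+1)^{K-1}$ paths. An arc of type $a$ lies on at most $\hat y_{s,a}$ of them. Indeed, the arc determines all coordinates of $z$ other than $z_k$, and its position in the climb determines $v$. Its load $x'$ therefore satisfies

$$\frac{Mx'}{nN}\le\Big(\frac{N+1}{N-H+1}\Big)^{|A|}\Big(x_a+\frac{\|d\|_1}n\Big).$$

The right side tends to $x_a$, so $\limsup V_n\le V$. ∎

## 4 The laws of equilibrium costs and of the PoA

### 4.1 A necessary condition

A *price* is a map $p(t)=p^0+Yt$ with $p^0\in\mathbb R_+^K$ and $Y\in\mathbb R_+^{K\times m}$. For $m=0$ it is simply a non-negative vector.

**Definition.** A price $p$ *supports* a function $\Phi:\Omega\to\mathbb R_+$ at $(d,t)$ if $\langle p(t),d\rangle=\Phi(d,t)$ and

$$\Phi(d',t')\le\langle p(t'),d'\rangle\qquad\text{for all }(d',t')\in\Omega\text{ with }d'\le d.$$

**Lemma 2.**

a) *The value function of a game has a support at every state.*

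b) *Let $\Phi:\Omega\to\mathbb R_+$ be convex in $d$. For each $i$ in a finite set $I$, let $L^i$ be a subgradient of $\Phi(\cdot,t^i)$ at $d^i$, and let $p^i$ support $\Phi$ at $(d^i,t^i)$. Then*

$$\big\langle d^j,\,(L^i-p^j(t^i))_+\big\rangle\ \le\ \big\langle d^i,\,L^i-p^i(t^i)\big\rangle\qquad\text{for all }i,j\in I. \tag{4.1}$$

*Proof.* a) Let $x=\sum_kd_ky^k$ be an equilibrium load. Put $\bar\tau_a=T_a(x_a)/x_a$ if $x_a>0$, and $\bar\tau_a=0$ otherwise. Convexity gives $T_a(x')\le\bar\tau_ax'$ for $0\le x'\le x_a$, with equality at $x_a$. Define

$$p_k(t')=\sum_ay^k_a\big(\bar\tau_a+\langle\eta_a,t'\rangle\big).$$

For $d'\le d$, the load $\sum_kd'_ky^k\le x$ shows that $\Phi(d',t')\le\langle p(t'),d'\rangle$. Equality holds at $(d,t)$.

b) For $0<d'\le d^j$ we have

$$\langle d',L^i-p^j(t^i)\rangle\le\langle d',L^i\rangle-\Phi(d',t^i)\le\langle d^i,L^i\rangle-\Phi(d^i,t^i)=\langle d^i,L^i-p^i(t^i)\rangle.$$

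Take the supremum over $d'$. ∎

If the positive parts in (4.1) are dropped, only the subgradient inequalities of a convex function remain. The positive parts carry the additional information.

### 4.2 Finitely many observations

Fix states $(d^i,t^i)$, $i\in I$, with pairwise distinct demand vectors. Let $Q$ be the set of families $(L^i,\varphi^i)_{i\in I}$ with $L^i\in\mathbb R_+^K$ for which there are prices $p^i$ satisfying (4.1) and $\varphi^i=\langle p^i(t^i),d^i\rangle$.

Introducing a variable for each positive part turns this into a linear system of size polynomial in $|I|$, $K$ and $m$. In particular, $Q$ is a closed polyhedral cone. Theorem 2 shows that this system describes the possible observations completely.

**Theorem 2.**

a) *Every game satisfies $\big(L(d^i,t^i),\Phi(d^i,t^i)\big)_{i\in I}\in Q$.*

b) *For every $(L^i,\varphi^i)_{i\in I}\in Q$ there are network games with convex piecewise linear costs such that, for all $i\in I$,*

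$$L_n(d^i,t^i)\to L^i,\qquad\Phi_n(d^i,t^i)\to\varphi^i,\qquad C^*_n(d^i,t^i)\to\varphi^i.$$

*Proof.* Part a) follows from Lemmas 1 and 2. We prove b) in three steps.

*Step 1: strict inequalities.* Replace $L^i$ by $L^i+\varepsilon d^i$ and $p^i$ by $p^i+\frac\varepsilon2d^i$. The right side of (4.1) grows by $\frac\varepsilon2\|d^i\|_2^2$. The left side grows by at most $\varepsilon\sum_kd^j_k(d^i_k-d^j_k/2)_+$.

For $u,v>0$ we have $v(u-v/2)_+\le u^2/2$, with equality only if $u=v$. Hence (4.1) remains valid and becomes strict for $i\ne j$. The data change by $O(\varepsilon)$. We may therefore assume that (4.1) is strict for $i\neq j$ and that

$$B^i:=\langle d^i,L^i-p^i(t^i)\rangle>0\qquad\text{for all }i.$$

Since $d^i>0$, the case $i=j$ of (4.1) says that $p^i(t^i)\le L^i$. Let $\delta>0$ be smaller than all $B^i$ and all slacks in (4.1) with $i\ne j$.

*Step 2: the game.* For each $i\in I$ create a toll-free resource $i$ with cost function

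$$\tau_i(x)=(x-B^i+\delta)_+/\delta.$$

Population $k$ has a strategy $(k,j)$ for every $j\in I$. This strategy has weight $1$ on a private resource with load-independent cost $p^j_k(t)$. It also has weight $(L^i_k-p^j_k(t^i))_+$ on resource $i$, for every $i\in I$. In addition, each population has a bypass strategy with constant cost $\Lambda=\max_{i,k}L^i_k$ that uses none of these resources.

*Step 3: equilibria and optima.* In state $i$, let every population $k$ play $(k,i)$. Resource $i$ then has load $B^i$ and cost $1$. By (4.1), each resource $l\ne i$ has load at most $B^l-\delta$ and cost $0$. So the strategy $(k,j)$ costs

$$p^j_k(t^i)+\big(L^i_k-p^j_k(t^i)\big)_+\ge L^i_k,$$

with equality for $j=i$. The bypass is not cheaper. The flow is thus an equilibrium with user costs $L^i$, and its potential is $\varphi^i+\delta/2$.

Now move the fraction $\delta/B^i$ of every population to the bypass. All resources in $I$ then have cost $0$. Hence

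$$\varphi^i\le\Phi(d^i,t^i)\le C^*(d^i,t^i)\le\varphi^i+\Lambda\|d^i\|_1\,\delta/B^i.$$

Take $\delta$ small and apply Theorem 1. ∎

Theorem 2 also gives the best bound on the PoA that can be inferred without knowing the network. Given observations $(L^i)_{i\in I}$, let $\varphi^j_{\min}$ be the least value of $\varphi^j$ that is compatible with them in $Q$, and suppose that it is positive. Then

$$\rho(d^j,t^j)\le\langle d^j,L^j\rangle/\varphi^j_{\min}.$$

This value is approached by networks that reproduce the observations with arbitrarily small error.

### 4.3 The characterization

We now pass from finitely many states to all states.

**Theorem 3.** *For a function $\Phi:\Omega\to\mathbb R_+$ the following statements are equivalent.*

i) *$\Phi$ is a pointwise limit of value functions of games.*

ii) *$\Phi$ is convex in $d$ and has a support at every state.*

iii) *There are network games with convex piecewise linear costs such that $\Phi_n\to\Phi$ and $C_n^*\to\Phi$ pointwise.*

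*If $\Phi(\cdot,t)$ is differentiable, then the games in iii) satisfy $L_n\to\nabla_d\Phi$ locally uniformly in $d$. They also satisfy $\rho_n\to\langle d,\nabla_d\Phi\rangle/\Phi$ locally uniformly where $\Phi>0$.*

*Proof.* Clearly iii) implies i).

Assume i). Convexity passes to the limit. Let $p_n$ support $\Phi_n$ at $(d,t)$. The numbers $\langle p_n(t),d\rangle=\Phi_n(d,t)$ are bounded, and $d$ and $t$ are positive. So the coefficients of $p_n$ are bounded, and any limit point of $(p_n)$ supports $\Phi$. This proves ii).

Assume ii). The supports show that $\Phi$ is non-decreasing in $(d,t)$ and concave in $t$. Thus $\Phi$ is continuous in $d$ and in $t$ separately. Given a state $\omega$ and $\varepsilon>0$, we can move first $t$ and then $d$ to find states $\omega^-<\omega<\omega^+$, strictly in each coordinate, with $\Phi(\omega^+)-\Phi(\omega^-)<\varepsilon$.

Choose a dense sequence of states with distinct demand vectors. At each of them choose a support and a subgradient in $d$. The subgradients are non-negative by monotonicity. By Lemma 2b) and Theorem 2b), there is a network game $\Gamma_n$ for which $\Phi_n$ and $C_n^*$ are within $1/n$ of $\Phi$ at the first $n$ states.

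The sequence contains a state between $\omega^-$ and $\omega$, and another between $\omega$ and $\omega^+$. Since $\Phi_n$ and $C_n^*$ are non-decreasing, both converge to $\Phi(\omega)$. This proves iii).

The last claims follow from (C) and Lemma 1. ∎

For fixed cost functions, the supports can be eliminated. We use the Bondareva–Shapley theorem [Bo63, Sh67]. Let $w$ be a function on the subsets of $\{1,\dots,K\}$ with $w(\emptyset)=0$. There is a vector $q$ with $\sum_{k\in S}q_k\ge w(S)$ for all $S$, and with equality for the full set, if and only if $\sum_S\theta_Sw(S)\le w(\{1,\dots,K\})$ for all $\theta$ as in (1.1).

**Theorem 4.** *Let $m=0$, and let $\Phi:\mathbb R_+^K\to\mathbb R_+$ be continuous. Then $\Phi$ satisfies the equivalent conditions of Theorem 3 on $(0,\infty)^K$ if and only if it is convex, balanced, and $\Phi(0)=0$.*

*Proof.* Let $p$ support $\Phi$ at $d>0$. By continuity, $\Phi(d_S)\le\langle p,d_S\rangle$ for all $S$. This gives $\Phi(0)=0$ and

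$$\sum_S\theta_S\Phi(d_S)\le\langle p,d\rangle=\Phi(d).$$

Convexity and (1.1) extend to the boundary by continuity.

Conversely, let $d>0$ and apply the Bondareva–Shapley theorem to $w(S)=\Phi(d_S)$. Put $p_k=q_k/d_k$, which is non-negative because $w\geq0$. The convex function $\Phi-\langle p,\cdot\rangle$ vanishes at $d$ and is non-positive at all vertices $d_S$ of the box $[0,d]$. It is therefore non-positive on the box, so $p$ is a support. ∎

For $K=2$, balancedness is the single inequality $\Phi(d_1,d_2)\ge\Phi(d_1,0)+\Phi(0,d_2)$. For example, the convex non-decreasing function $\max\{d_1,d_2\}^2$ is not a limit of value functions.

### 4.4 The exact law for a single change of the demands

Let $m=0$. For two states, the linear system can be solved by hand.

**Corollary 1.** *Let $d\ne d'$ be positive demand vectors. A pair $L,L'\in\mathbb R_+^K$ is a limit of user costs at $d$ and $d'$ if and only if*

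$$\langle d-d',L-L'\rangle\ge0,\qquad\langle d',(L-L')_+\rangle\le\langle d,L\rangle,\qquad\langle d,(L'-L)_+\rangle\le\langle d',L'\rangle. \tag{4.2}$$

*Proof.* By Theorem 2, we must show that (4.2) is equivalent to the solvability of (4.1).

Let $p,p'$ solve (4.1). Dropping the positive parts and adding the two inequalities with $i\ne j$ gives the first condition. The other two follow from $0\le p\le L$ and $0\le p'\le L'$.

Conversely, let $\ell=\min\{L,L'\}$, and move $(p,p')$ along the segment from $(0,\ell)$ to $(\ell,0)$. The inequalities with $i=j$ hold throughout. The slacks of the other two are

$$U=\langle d,L-p\rangle-\langle d',L-p'\rangle,\qquad U'=\langle d',L'-p'\rangle-\langle d,L'-p\rangle.$$

By (4.2), $U+U'\ge0$ on the whole segment, $U\ge0$ at its start, and $U'\ge0$ at its end. Since the segment is connected, some point has $U\ge0$ and $U'\ge0$. ∎

The first condition in (4.2) is the classical monotonicity. The second says that the total saving of those who benefit from the change is at most the former total cost. It is not implied by the first. For instance, $d=(1,1)$, $L=(4,1)$, $d'=(2,4)$, $L'=(1,3)$ is monotone but impossible.

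**Corollary 2.** *If $\kappa>1$ and $d'\ge\kappa d>0$, then every game satisfies $\tilde C(d')\ge(\kappa-1/\kappa)\,\tilde C(d)$. The factor is best possible, already for network games with two O/D pairs.*

*Proof.* Write $L=L(d)$ and $L'=L(d')$. By (4.2),

$$\langle d'-d,L'\rangle\ge\langle d'-d,L\rangle\ge(\kappa-1)\,\tilde C(d)$$

and

$$\langle d,L'\rangle\ge\tilde C(d)-\langle d,(L-L')_+\rangle\ge(1-1/\kappa)\,\tilde C(d).$$

Adding these inequalities proves the bound.

For tightness, let $0<\varepsilon\le1/\kappa$ and take

$$d=(1,\varepsilon),\quad L=(1,0),\quad d'=(\kappa,1),\quad L'=\Big(1-\frac1\kappa,\ \frac{\kappa-1}{\kappa(1-\varepsilon)}\Big).$$

These vectors satisfy (4.2). We have $\langle d,L\rangle=1$, and $\langle d',L'\rangle\to\kappa-1/\kappa$ as $\varepsilon\to0$. ∎

### 4.5 The PoA can be any function

The equilibrium costs obey the laws above. Theorem 5 shows that the PoA, viewed on its own, inherits none of them.

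**Theorem 5.** *Let $m=0$, let $D\subset(0,\infty)^K$ be compact, and let $R:D\to[1,\infty)$ be continuous. There are network games with convex costs whose PoA converges to $R$ uniformly on $D$.*

*Proof.* Let $F\subset D$ be a finite $\varepsilon$-net of $D$, and let $\nu>0$. For $y\in F$ put

$$e_y(x)=\exp\big(\nu(x-\|y\|_2^2/2)\big),\qquad w_y(d)=e_y(\langle y,d\rangle)=e^{\nu\|d\|_2^2/2}\,e^{-\nu\|y-d\|_2^2/2}.$$

Consider games with resource set $F$ in which population $k$ has a single strategy, with weight $y_k$ on resource $y$. Let $\Gamma'$ be the one with costs $e_y/R(y)$. Let $\Phi''$ be the value function of the one with costs $(1-1/R(y))\,e_y$. Then $0\le\Phi''\le\frac1\nu\sum_yw_y$.

By Theorem 3 and (C), there are games $\Gamma''_n$ with convex costs whose optimal cost tends to $\Phi''$ and whose equilibrium cost tends to $\langle d,\nabla\Phi''\rangle$, uniformly on $D$. Combine $\Gamma'$ and $\Gamma_n''$ on disjoint resources, letting every user choose one strategy in each. Equilibrium costs and optimal costs then add up.

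By Theorem 1, we obtain network games with convex costs such that, uniformly on $D$,

$$\tilde C\to\sum_y\langle y,d\rangle w_y(d),\qquad C^*\to\sum_y\frac{\langle y,d\rangle w_y(d)}{R(y)}+\Phi''(d).$$

Let $c>0$ be the minimum of $\langle y,d\rangle$ over $y,d\in D$. The limit of $1/\rho$ is within $1/(\nu c)$ of the average of $1/R(y)$ with weights proportional to $\langle y,d\rangle w_y(d)$.

As $\nu\to\infty$, these weights concentrate on the points $y$ with $\|y-d\|_2\le2\varepsilon$, uniformly in $d\in D$. Letting $\varepsilon\to0$ finishes the proof, since $R$ is bounded and uniformly continuous. ∎

In particular, no modulus of continuity of the PoA is valid for all networks with convex costs. Constants such as those in [WM23] must depend on the game.

### 4.6 Open questions

We have characterized the equilibrium costs, the PoA, and the largest PoA that is compatible with given equilibrium costs. The joint behavior remains open.

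**Open Question 1.** Which pairs $(\Phi,C^*)$ are limits of games with convex costs?

**Open Question 2.** Can the observations in Theorem 2 be approximated by networks of size polynomial in $|I|$, $K$, $m$ and the inverse error?

## 5 An application to polynomial cost functions

Theorem 5 uses costs that grow very fast. We now let $m=0$, fix an integer $\beta\ge1$, and consider polynomial costs of degree at most $\beta$ with non-negative coefficients. The *BPR costs* are those of the form $b_a+c_ax^\beta$. We follow a ray of demands $\lambda d$, $\lambda>0$, and assume that $\phi(\lambda):=\Phi(\lambda d)$ is positive.

Put $\sigma=(\beta+1)^{1/\beta}$. A *profile* is a Lipschitz function $\alpha:\mathbb R\to[1,\beta+1]$ such that

$$-\alpha(\alpha-1)\le\alpha'\le(\alpha-1)(\beta+1-\alpha)\qquad\text{almost everywhere}. \tag{5.1}$$

Its *curve* is

$$R_\alpha(\lambda)=\alpha(\ln\lambda)\,\exp\Big(-\int_{\ln\lambda}^{\ln(\sigma\lambda)}(\alpha(\xi)-1)\,d\xi\Big).$$

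**Theorem 6.**

a) *For every game with such polynomial costs there is a profile $\alpha$ with $\rho(\lambda d)\le R_\alpha(\lambda)$ for all $\lambda>0$. Equality holds for BPR costs.*

b) *The locally uniform limits of the PoA curves $\lambda\mapsto\rho(\lambda d)$ of games with BPR costs are exactly the curves $R_\alpha$. Each of them is approached by network games with one O/D pair.*

Lemma 3 explains the origin of (5.1).

**Lemma 3.** *Let $\phi(\lambda)=\lambda g(\lambda^\beta)$ be positive on $(0,\infty)$. Then $\phi$ is convex and $g$ is concave if and only if $\phi$ is continuously differentiable and its elasticity $\alpha(\xi)=e^\xi\phi'(e^\xi)/\phi(e^\xi)$ is a profile.*

*Proof.* For a continuously differentiable $\phi$ and $\lambda=e^\xi$, we have

$$\phi'(\lambda)=\phi(1)\,\alpha(\xi)\,e^{\int_0^\xi(\alpha-1)},\qquad\beta g'(\lambda^\beta)=\phi(1)\,(\alpha(\xi)-1)\,e^{\int_0^\xi(\alpha-\beta-1)}.$$

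If $\alpha$ is Lipschitz, then (5.1) says precisely that the first expression is non-decreasing and the second is non-increasing. This proves the "if" part.

Conversely, convexity of $\phi$ gives $\phi'_-\le\phi'_+$ for the one-sided derivatives, and concavity of $g$ gives the reverse inequality. So $\phi$ is differentiable, and hence continuously differentiable. A positive concave function on $(0,\infty)$ satisfies $0\le zg'(z)\le g(z)$, so $1\le\alpha\le\beta+1$. For $u>0$, the monotonicity of the two expressions gives

$$\alpha(\xi+u)\ge e^{-\beta u}\alpha(\xi),\qquad\alpha(\xi+u)-1\le e^{\beta u}(\alpha(\xi)-1).$$

Thus $\alpha$ is Lipschitz, and (5.1) follows. ∎

*Proof of Theorem 6a).* Write $\tau_a(x)=\sum_{j\le\beta}c_{aj}x^j$. The function $\phi$ is convex, and

$$\frac{\phi(\lambda)}\lambda=\min_{x\in X(d)}\sum_{a,j}\frac{c_{aj}\,x_a^{j+1}}{j+1}\,(\lambda^\beta)^{j/\beta}$$

is concave in $\lambda^\beta$. By Lemma 3, the elasticity $\alpha$ of $\phi$ is a profile.

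Bernoulli's inequality gives $\sigma^j\le j+1$ for $0\le j\le\beta$, with equality for $j\in\{0,\beta\}$. Hence $T_a(\sigma x)/\sigma\le x\tau_a(x)$, and so $C^*(\lambda d)\ge\phi(\sigma\lambda)/\sigma$. Since $\tilde C(\lambda d)=\lambda\phi'(\lambda)$, we obtain

$$\rho(\lambda d)\le\frac{\sigma\lambda\,\phi'(\lambda)}{\phi(\sigma\lambda)}=R_\alpha(\lambda). \tag{5.2}$$

All of these inequalities are equalities for BPR costs. ∎

*Proof of Theorem 6b).* Profiles are uniformly bounded and uniformly Lipschitz, and the integrated form of (5.1) survives locally uniform limits. By the Arzelà–Ascoli theorem, the family of curves $R_\alpha$ is compact. By a), it contains every limit of BPR curves.

Conversely, let $\alpha$ be a profile, and put $\phi(\lambda)=\exp\int_0^{\ln\lambda}\alpha$. By Lemma 3, $\phi$ is convex and the associated function $g$ is concave. Every tangent of $g$ has non-negative slope and intercept.

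Fix a compact interval $J\subset(0,\infty)$ and $\varepsilon>0$. By compactness, and after slightly raising the slopes of the tangents, there are finitely many pairs $b_i\ge0$, $u_i>0$ such that the functions

$$\phi_i(\lambda)=b_i\lambda+(u_i\lambda)^{\beta+1}$$

satisfy $\phi_i\ge\phi$ everywhere and $\min_i\phi_i\le\phi+\varepsilon$ on $J$.

Take one population and two resources with costs $1$ and $(\beta+1)x^\beta$. Give strategy $i$ the weights $(b_i,u_i)$. The value function of this game is at most $\min_i\phi_i$. We claim that it is at least $\phi$.

For a flow $(f_i)$ of total size $\lambda$, put $v=\sum_iu_if_i$, $\pi_i=u_if_i/v$ and $\lambda_i=v/u_i$. Then $\sum_i\pi_i=1$ and $\sum_i\pi_i\lambda_i=\lambda$. Convexity of $\phi$ gives

$$\phi(\lambda)\le\sum_i\pi_i\,\phi_i(\lambda_i)=\sum_ib_if_i+v^{\beta+1}.$$

The right side is the potential of the flow, which proves the claim.

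Let $J$ exhaust $(0,\infty)$, let $\varepsilon\to0$, and apply Theorem 1. We obtain network games with one O/D pair and BPR costs whose value functions converge to $\phi$. By (C) and the equality in (5.2), their PoA curves converge to $R_\alpha$ locally uniformly. ∎

Pigou's network has the profile that stays at $\beta+1$ and then falls at the greatest permitted rate. The worst-case theorem of [Ro03] says that this network is extremal at a single demand level. Theorem 6 is the counterpart for entire curves. For any functional of the PoA curve that is monotone and continuous under locally uniform convergence, the worst case over all polynomial games is the value of a control problem with the single state variable $\alpha$.

## 6 Summary and future work

Up to limits, the response of equilibrium costs to the demands is governed by convexity and balancedness and by nothing else. When tolls vary too, balancedness is replaced by the existence of supports. For finite data these conditions form a linear program, which yields sharp sensitivity bounds and sharp bounds on the PoA without knowledge of the network. The PoA is unconstrained for general convex costs, while its curves for BPR costs are generated by (5.1).

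Besides the two open questions above, it remains to describe the value functions of polynomial games on the whole demand space. It would also be useful to know which additional laws hold on restricted topologies, such as planar networks.
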